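\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Ric{Ric}
\def\TRL{\mathcal{T}}
\def\d{{\rm d}}
\def\w{\wedge}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Holomorphic Jacobians, totally real submanifolds and the convexity of the $J$-volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a K\"ahler manifold. Lotay and Pacini defined geodesics in the space of totally real submanifolds of $M$, and proved that the $J$-volume is convex along them if $\Ric\leq 0$, strictly so if $\Ric<0$. We give a short proof of this theorem, in full generality, which replaces their second variation calculation by the fact that $\log|D|$ is harmonic when $D$ is holomorphic and nowhere zero.

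The same argument shows that the logarithm of the $J$-volume is convex. It also applies to non-K\"ahler complex manifolds, and to geodesics which cease to be totally real.
\end{abstract}

\section{Introduction}

Let $M$ be a K\"ahler manifold of complex dimension $n$ and let $L$ be a closed oriented $n$-manifold. An immersion $\iota:L\to M$ is \textit{totally real} if $\iota_*$ takes real bases of $T_pL$ to complex bases of $T_{\iota(p)}M$. Such immersions, taken up to reparametrization, form an infinite-dimensional space $\TRL$. Lotay and Pacini \cite{LP} found a natural connection on $\TRL$, whose geodesics are the solutions of
$$\partial_t\iota_t=J\iota_{t*}X$$
for a fixed vector field $X$ on $L$. The space $\TRL$ also carries Borrelli's $J$-volume functional \cite{Bor}, a variant of the Riemannian volume which agrees with it on Lagrangians.

\paragraph{The convexity theorem.} The central result of \cite{LP}, Theorem 5.10 there, states that the $J$-volume is convex along geodesics if $\Ric\leq 0$, and strictly convex if $\Ric<0$. It leads to a uniqueness statement for minimal Lagrangians in negative K\"ahler--Einstein manifolds, and Maccheroni \cite{Mac} used it to rule out fillings of such Lagrangians by holomorphic discs.

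The original proof occupies \cite[Sections 5.1--5.4]{LP}. It computes the first and second variations of the $J$-volume form in moving frames and introduces a $J$-mean curvature vector. It then compares the second variations in the directions $JX$ and $X$, and extracts the Ricci tensor using the symmetries of the curvature tensor. We know of no other proof of the general statement.

\paragraph{A short proof.} Our proof, given in Section \ref{s:convexity}, consists of three observations. Let $\phi_s$ be the flow of $X$, and set $u_z:=\iota_t\circ\phi_s$ for $z=s+it$.
\begin{itemize}
\item The map $u_z$ depends holomorphically on $z$, hence so does its Jacobian determinant.\vspace{-4pt}
\item The $J$-volume density of $u_z$ is the modulus of this determinant times the exponential of a local Ricci potential. It is therefore subharmonic in $z$ when $\Ric\leq 0$, and so is its integral over $L$.\vspace{-4pt}
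\item This integral does not depend on $s$, because $\phi_s$ is only a reparametrization. It is thus convex in $t$.
\end{itemize}
No covariant derivatives or variation formulae are needed. The only input from K\"ahler geometry is the standard coordinate expression for the Ricci form. Section \ref{s:further} records some extensions which come at no extra cost.

\paragraph{Earlier work.} Deducing convexity from subharmonicity is a classical idea, going back to the theorems of Hardy and Riesz on circular means. It has already been applied to special cases of the present problem. Lotay and Pacini use it for curves in $\C$ when $X$ has no zeros \cite[Section 3.5]{LP}, and Maccheroni for circles in holomorphic discs in non-positively curved surfaces \cite[Theorem 4.2]{Mac}. The closest work is that of Pacini \cite{Pa1,Pa2}, who treats the orbits of a compact Lie group $G$ in its complexification. He observes that the $J$-volume density, computed in the holomorphic frame generated by the action, is the exponential of a Ricci potential. He then averages over Haar measure, using a theorem of Lassalle in the non-Abelian case. The holomorphic curves $z\mapsto u_z(p)$ themselves appear in \cite[Section 3.1]{LP}, where they serve to study existence and uniqueness of geodesics.

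These earlier arguments rely on a compact group and its invariant measure, whereas a general vector field $X$ may have zeros, non-closed orbits and no invariant volume form. Our contribution is to notice that none of this structure is required. The coordinate derivatives of $u_z$ provide the holomorphic frame, and the reparametrization invariance of the total $J$-volume does the job of Haar measure.

\section{Geodesics and the {\boldmath $J$}-volume}\label{s:setup}

This section recalls the definitions from \cite{LP}. Throughout, $M$ and $L$ are as above, all maps are smooth and $\Diff(L)$ denotes the orientation-preserving diffeomorphisms of $L$. The manifold $M$ need not be compact or complete. We write $z=s+it$ and $\Delta=\partial_s^2+\partial_t^2$.

\subsection{Geodesics}

Let $\mathcal{P}$ be the space of totally real immersions $L\to M$ and let $\TRL=\mathcal{P}/\Diff(L)$. A vector field along $\iota\in\mathcal{P}$ splits uniquely as $\iota_*A+J\iota_*B$, with $A,B$ vector fields on $L$, and the first summand is an infinitesimal reparametrization. A path in $\mathcal{P}$ is called horizontal if this summand of its velocity vanishes. Any path becomes horizontal after composition with the flow of $-A_t$.

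Along a horizontal path $\iota_t$, tangent vectors to $\TRL$ are represented as $J\iota_{t*}B_t$, and the connection of \cite{LP} simply differentiates $B_t$ with respect to $t$. Asking that the velocity be parallel gives the following.

\begin{definition}
A \textit{geodesic} in $\TRL$ is a curve $L_t$, for $t$ in an open interval $I$, represented by totally real immersions $\iota_t$ which satisfy
\begin{equation}\label{eq:geodesic}
\partial_t\iota_t=J\iota_{t*}X
\end{equation}
for a $t$-independent vector field $X$ on $L$. A functional on $\TRL$ is \textit{convex} if it is a convex function of $t$ along every geodesic. It is \textit{strictly convex} if it is a strictly convex function of $t$ along every non-constant geodesic, \textit{i.e.}~whenever $X\not\equiv 0$.
\end{definition}

\subsection{The Ricci potential}

Let $h$ be the induced Hermitian metric on the canonical bundle $K_M$. Given local holomorphic coordinates $w^1,\dots,w^n$, set
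$$\kappa:=-\log|\d w^1\w\dots\w\d w^n|_h=\tfrac12\log\det(g_{j\bar k})+\mathrm{const}.$$
We use the standard fact \cite[Chapter 12]{Mor} that the Ricci form $\rho=\Ric(J\cdot,\cdot)$ is given by $\rho=-i\partial\bar\partial\log\det(g_{j\bar k})=-2i\partial\bar\partial\kappa$. If $c=c(z)$ is a holomorphic curve in the chart, it follows that $c^*\rho=-\Delta(\kappa\circ c)\,\d s\w\d t$. Evaluating on $(\partial_s,\partial_t)$ and using $\partial_tc=J\partial_sc$, we obtain
\begin{equation}\label{eq:ricci}
\Delta(\kappa\circ c)=-\Ric(\partial_sc,\partial_sc).
\end{equation}

\subsection{The {\boldmath $J$}-volume}

Take $\iota\in\mathcal{P}$ and a positive basis of $T_pL$. Its image $v_1,\dots,v_n$ is a complex basis of $T_{\iota(p)}M$. If $v_1^*,\dots,v_n^*$ is the dual basis of $(1,0)$-forms, the \textit{$J$-volume form} at $p$ and the \textit{$J$-volume} are
$$\vol_J[\iota]:=\frac{\iota^*(v_1^*\w\dots\w v_n^*)}{|v_1^*\w\dots\w v_n^*|_h},\qquad \Vol_J(\iota):=\int_L\vol_J[\iota].$$
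The form $\vol_J[\iota]$ is real, positive and independent of the basis. For $\varphi\in\Diff(L)$ the definition gives
\begin{equation}\label{eq:invariance}
\vol_J[\iota\circ\varphi]=\varphi^*\vol_J[\iota],\qquad\text{hence}\qquad \Vol_J(\iota\circ\varphi)=\Vol_J(\iota).
\end{equation}
Thus $\Vol_J$ is a functional on $\TRL$.

\begin{lem}\label{l:local}
In oriented coordinates $x^k$ on $L$ and holomorphic coordinates $w^j$ on $M$, with $\iota^j:=w^j\circ\iota$,
\begin{equation}\label{eq:local}
\vol_J[\iota]=e^{\kappa\circ\iota}\left|\det\left(\frac{\partial\iota^j}{\partial x^k}\right)\right|\d x^1\w\dots\w\d x^n,
\end{equation}
and the determinant is nowhere zero.
\end{lem}

\begin{proof}
Choose $v_k=\iota_*(\partial/\partial x^k)$, so that $\iota^*v_k^*=\d x^k$ and $\d w^j(v_k)=\partial\iota^j/\partial x^k$. Then
$$\d w^1\w\dots\w\d w^n=\det(\partial\iota^j/\partial x^k)\,v_1^*\w\dots\w v_n^*.$$
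Both claims follow by taking norms.
\end{proof}

\section{Convexity of the {\boldmath $J$}-volume}\label{s:convexity}

A \textit{holomorphic family} is a smooth map $u:U\times L\to M$, with $U\subseteq\C$ open, which is holomorphic in $z\in U$ for each fixed $p\in L$. We write $u_z:=u(z,\cdot)$ and fix any positive volume form $\mu$ on $L$.

\begin{prop}\label{p:laplacian}
Let $u_z$ be a holomorphic family of totally real immersions, and define $\psi:U\times L\to\R$ by $\vol_J[u_z]=e^{\psi(z,\cdot)}\mu$. Then
\begin{equation}\label{eq:laplacian}
\Delta\Vol_J(u_z)=\int_L\Big((\partial_s\psi)^2+(\partial_t\psi)^2-\Ric(\partial_su,\partial_su)\Big)\vol_J[u_z].
\end{equation}
\end{prop}

\begin{proof}
Near any point of $U\times L$ we can use coordinates as in Lemma \ref{l:local}. Writing $\mu=m(x)\,\d x^1\w\dots\w\d x^n$, we have
\begin{equation}\label{eq:psi}
\psi=\kappa\circ u+\log|D|-\log m,\qquad D:=\det(\partial u^j/\partial x^k)\neq 0.
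\end{equation}
Differentiating $\partial u^j/\partial\bar z=0$ with respect to $x^k$ shows that $D$ is holomorphic in $z$. Hence $\log|D|$ is harmonic in $z$. Since $m$ does not depend on $z$, equation \eqref{eq:ricci} gives
$$\Delta\psi=-\Ric(\partial_su,\partial_su)$$
on all of $U\times L$. Now integrate the identity $\Delta e^\psi=\big((\partial_s\psi)^2+(\partial_t\psi)^2+\Delta\psi\big)e^\psi$ against $\mu$ over the compact manifold $L$.
\end{proof}

\begin{thm}\label{thm:convexity}
Let $M$ be K\"ahler and let $L_t$ be a geodesic in $\TRL$, given by $\iota_t$ and $X$. Set $\nu_t:=\vol_J[\iota_t]$ and define functions $a,b$ by $\mathcal{L}_X\nu_t=a\,\nu_t$ and $\partial_t\nu_t=b\,\nu_t$. Then
\begin{equation}\label{eq:main}
\frac{\d^2}{\d t^2}\Vol_J(L_t)=\int_L\Big(a^2+b^2-\Ric(\iota_{t*}X,\iota_{t*}X)\Big)\nu_t.
\end{equation}
In particular, $\Vol_J$ is convex if $\Ric\leq 0$ and strictly convex if $\Ric<0$.
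\end{thm}

\begin{proof}
As $L$ is closed, $X$ has a flow $\phi_s\in\Diff(L)$ defined for all $s\in\R$. For $z=s+it$ with $t\in I$, set $u_z:=\iota_t\circ\phi_s$. These are totally real immersions, and by \eqref{eq:geodesic}
$$\partial_tu=(J\iota_{t*}X)\circ\phi_s=J\partial_su,$$
so they form a holomorphic family. By \eqref{eq:invariance}, $\Vol_J(u_z)=\Vol_J(L_t)$ for every $s$. The left-hand sides of \eqref{eq:laplacian} and \eqref{eq:main} therefore agree. The right-hand sides agree at $s=0$: there $\partial_su=\iota_{t*}X$, and differentiating $e^\psi\mu=\phi_s^*\nu_t$ gives $\partial_s\psi=a$ and $\partial_t\psi=b$. This proves \eqref{eq:main}.

If $\Ric\leq 0$ the integrand is non-negative. If $\Ric<0$ it is moreover positive wherever $X\neq 0$, because $\iota_t$ is an immersion. The second derivative is then positive for all $t$, unless $X\equiv 0$.
\end{proof}

\begin{remark}
For the geodesic rays and segments of \cite[Section 3.1]{LP}, which are smooth up to their endpoints, formula \eqref{eq:main} and its consequences extend to the endpoints by continuity.
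\end{remark}

\begin{remark}
In the notation of \cite[Section 5]{LP} one has $a=\operatorname{div}(\rho_JX)/\rho_J$ and $b=-\overline{g}(JX,H_J)$, so \eqref{eq:main} is the formula of \cite[Proposition 5.8]{LP} restricted to geodesics. We did not need these identifications. Our derivation shows that the divergence and mean curvature terms are just the two components of the gradient of $\psi$ in the $z$-plane.
\end{remark}

\section{Further results}\label{s:further}

\subsection{Logarithmic convexity}

\begin{cor}\label{cor:log}
If $\Ric\leq 0$ then $\log\Vol_J$ is convex. If $\Ric<0$ it is strictly convex.
\end{cor}

\begin{proof}
Set $V(t):=\Vol_J(L_t)$. Since $V'=\int_Lb\,\nu_t$, the Cauchy--Schwarz inequality gives $(V')^2\leq V\int_Lb^2\nu_t$. By \eqref{eq:main},
$$(\log V)''=\frac{V''}{V}-\frac{(V')^2}{V^2}\geq\frac1V\int_L\Big(a^2-\Ric(\iota_{t*}X,\iota_{t*}X)\Big)\nu_t,$$
and we conclude as in Theorem \ref{thm:convexity}.
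\end{proof}

For group orbits and invariant metrics, this is due to Pacini \cite[Section 3]{Pa2}.

\begin{example}
In flat $\C^n$ the tori $\iota_t(\theta)=(e^{-c_1t+i\theta_1},\dots,e^{-c_nt+i\theta_n})$, with $c_j\in\R$, form a geodesic with $X=\sum c_j\,\partial/\partial\theta_j$. Their $J$-volume is a constant multiple of $e^{-t\sum c_j}$, so its logarithm is affine and Corollary \ref{cor:log} is sharp. For $n\geq 2$, taking $c\neq 0$ with $\sum c_j=0$ shows that $\Vol_J$ itself need not be strictly convex when $\Ric=0$.
\end{example}

\subsection{Non-K\"ahler manifolds}

The K\"ahler condition entered only through the interpretation of $-2i\partial\bar\partial\kappa$ as the Ricci form. Let $M$ be any complex manifold and let $h$ be any Hermitian metric on $K_M$. A change of holomorphic coordinates alters $\kappa$ by a pluriharmonic function, so $\rho:=-2i\partial\bar\partial\kappa$ is globally defined. If we \textit{define} $\Ric(v,v):=\rho(v,Jv)$, then \eqref{eq:ricci} holds and every proof in this paper applies word for word. In particular, $\Vol_J$ is convex on any Hermitian manifold whose Chern--Ricci form is non-positive, and \eqref{eq:main} acquires no torsion terms. Integrability of $J$ is used throughout, and we make no claim about the almost complex case.

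\subsection{Degenerate geodesics}

A solution of \eqref{eq:geodesic} may develop complex tangencies, or stop being an immersion. The right-hand side of \eqref{eq:local} still makes sense for an arbitrary smooth map $\iota:L\to M$. It is independent of the holomorphic coordinates, since $e^\kappa$ and the modulus of the determinant transform by reciprocal factors. It thus defines a continuous non-negative $n$-form on $L$, and this extends $\Vol_J$ to all smooth maps, preserving \eqref{eq:invariance}.

\begin{prop}
Assume $\Ric\leq 0$. Then $z\mapsto\Vol_J(u_z)$ is subharmonic for every holomorphic family of maps $u_z:L\to M$, and $t\mapsto\Vol_J(\iota_t)$ is convex for every smooth solution of \eqref{eq:geodesic}, totally real or not.
\end{prop}

\begin{proof}
Write $\vol_J[u_z]=f(z,\cdot)\mu$, so that $f$ is continuous and locally $f=e^{\kappa\circ u}|D|/m$, as in \eqref{eq:psi}. Fix $p\in L$. The function $\kappa\circ u$ is subharmonic in $z$ by \eqref{eq:ricci}, and $\log|D|$ is locally either subharmonic or identically $-\infty$ because $D$ is holomorphic. Hence $f(\cdot,p)$ is subharmonic. Integrating its sub-mean value inequality over $L$ proves the first claim.

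For the second, apply this to $u_z=\iota_t\circ\phi_s$. We obtain a continuous subharmonic function of $z$ which depends only on $t$, and such a function is convex.
\end{proof}

\end{document}
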